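\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks[2]

\title{A homogeneous manifold need not satisfy\\ the strong ratio limit property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We show that Davies' strong ratio limit conjecture is false for homogeneous Riemannian manifolds. The counterexample is a left-invariant metric, given by a closed formula, on a seven-dimensional solvable Lie group. We determine the exact large-time asymptotics of its heat kernel. The leading coefficient is a periodic function of \(\log t\), and the quotient of two off-diagonal values oscillates. In the other direction, we prove the conjecture whenever a connected closed unimodular group of isometries acts transitively. The counterexample rests on an analysis of a planar Brownian loop confined to a strip, and the positive result on Herz's majorization principle.

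\section{Introduction and main results}

Write \(p_t(P,P')\) for the heat kernel of a complete connected Riemannian manifold. The manifold has the \emph{strong ratio limit property} if
\[
 \lim_{t\to\infty}\frac{p_t(P,P')}{p_t(O,O)}
\]
exists and is positive for all points \(P,P',O\). Davies \cite[Section~5]{Davies} conjectured that this always holds.

The conjecture is true when the positive eigenfunction at the bottom of the spectrum is unique up to a factor; see Anker, Bougerol and Jeulin \cite[Corollary~2.7]{ABJ} and Pinchover \cite{Pinchover}. Many other positive results come from symmetry. They include symmetric spaces \cite{ABJ} and universal covers of closed negatively curved manifolds \cite{LedrappierLim}. For random walks on continuous groups, ratio limit theorems go back to Le~Page \cite{LePage}, who treated symmetric walks on amenable unimodular groups, and to Guivarc'h \cite{Guivarch}. Exact asymptotics were found by Bougerol \cite{Bougerol} for semisimple groups and by Le~Page and Peign\'e \cite{LePagePeigne} for groups of affine type. On a general connected Lie group, Varopoulos \cite{Varopoulos} showed that the correction to the exponential decay is either polynomial or of the type \(\exp(-ct^{1/3})\). Estimates of that kind do not decide whether the ratios converge.

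Kozma \cite{Kozma} gave a counterexample for graphs and sketched one for manifolds, and Li \cite{Li} recently constructed a warped product surface on which the conjecture fails. Both authors alter the geometry by hand along a rapidly increasing sequence of scales. This takes infinitely many choices, whereas a homogeneous metric is determined by finitely many numbers. We show that the conjecture fails for homogeneous manifolds all the same.

Use coordinates \((r,v,x,y,z)\) on \(\R^7\), with \(r,v,z\in\R\) and \(x,y\in\R^2\). For \(\omega\in\R\), let
\begin{gather}
 Q(\theta)=\begin{pmatrix}2+\cos\theta&\sin\theta\\ \sin\theta&2-\cos\theta\end{pmatrix},\notag\\
 g_\omega=\dd r^2+\dd v^2+e^{-2r}\big\langle Q(2\omega r)^{-1}\dd x,\dd x\big\rangle
   +e^{-2r}|\dd y-v\,\dd x|^2+e^{r}\dd z^2 .\label{eq:metric}
\end{gather}
Let \(O\) be the origin. Let \(P_\pm\) be the points with \(y=(1,\pm1)\) and all other coordinates zero.

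\begin{theorem}\label{thm:main}
The metric \(g_\omega\) is left-invariant for a solvable Lie group structure on \(\R^7\). For every point \(P\) there is a continuous, positive, \(2\pi\)-periodic function \(H_\omega(\cdot,P)\) such that, as \(t\to\infty\),
\begin{equation}\label{eq:asymptotics}
 p_t(O,P)=t^{-19/12}\exp\Big(-\frac{49}{16}\,t-\frac34(4\pi^2t)^{1/3}\Big)
 \big(H_\omega(\omega\log t,P)+o(1)\big).
\end{equation}
There is \(\omega_0>0\) such that, for \(0<|\omega|<\omega_0\),
\begin{equation}\label{eq:target}
 \liminf_{t\to\infty}\frac{p_t(O,P_+)}{p_t(O,P_-)}<1<
 \limsup_{t\to\infty}\frac{p_t(O,P_+)}{p_t(O,P_-)}.
\end{equation}
For these \(\omega\), the homogeneous manifold \((\R^7,g_\omega)\) is a counterexample to Davies' conjecture.
\end{theorem}

Off-diagonal values are needed here, because all diagonal quotients on a homogeneous manifold equal \(1\). The group in Theorem~\ref{thm:main} is not unimodular, and our second result shows that this cannot be avoided.

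\begin{theorem}\label{thm:unimodular}
Suppose that a connected closed unimodular subgroup of the isometry group acts transitively on a Riemannian manifold. Then the strong ratio limit property holds. In particular, it holds for every left-invariant metric on a connected unimodular Lie group.
\end{theorem}

The amenable and semisimple cases of Theorem~\ref{thm:unimodular} are in substance contained in the work cited above. Our short proof requires no assumption on the structure of the group.

The oscillation in Theorem~\ref{thm:main} arises as follows. Consider a Brownian loop of long duration \(t\) based at \(O\). As in the Wiener sausage problem of Donsker and Varadhan \cite{DV}, its coordinate \(r\) is confined to an interval of length of order \(t^{1/3}\). The coordinate \(v\) is of order \(\sqrt t\), and it feeds noise into \(y\) at the rate \(e^{2r}v^2Q(2\omega r)\). Away from the two ends of the loop, this pushes the top of the interval down to \(-\frac12\log t+O(1)\). At the length \(t^{1/3}\), the total time spent near the top is of order one. These few visits therefore give \(y\) a covariance of order one, with a phase close to that of \(Q(-\omega\log t)\). Its principal axes turn at constant speed in \(\log t\), favoring \(P_+\) and \(P_-\) alternately.

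In Section~\ref{sec:group} we write the heat kernel as an expectation over a weighted planar loop. Section~\ref{sec:loop} contains the estimates for that loop, and Section~\ref{sec:limit} passes to the limit. Theorems~\ref{thm:main} and~\ref{thm:unimodular} are proved in Sections~\ref{sec:counterexample} and~\ref{sec:unimodular}.

Throughout, Euclidean Brownian motion is generated by the Laplacian, so each coordinate has variance \(2s\) at time \(s\). The constants \(c,C>0\) may depend on the fixed point \(P\). Estimates are asserted for all sufficiently large \(t\).

\section{The solvable group and its heat kernel}\label{sec:group}

\subsection{The group and the metric}

Let \(R_\theta\) be the rotation of \(\R^2\) through the angle \(\theta\). The formula
\[
 T(r,v)(x,y,z)=\big(e^rR_{\omega r}x,\ e^rR_{\omega r}(y+vx),\ e^{-r/2}z\big)
\]
defines a linear action of \(\R^2\) on \(\R^5\). Let \(G_\omega\) be the semidirect product, with law
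\[
 (r,v,\mathbf n)(r',v',\mathbf n')=(r+r',v+v',\mathbf n+T(r,v)\mathbf n').
\]
The forms \(\dd r\), \(\dd v\) and the components of
\[
 T(r,v)^{-1}\dd\mathbf n=\big(e^{-r}R_{-\omega r}\dd x,\ e^{-r}R_{-\omega r}(\dd y-v\,\dd x),\ e^{r/2}\dd z\big)
\]
are left-invariant. Since \(R_\theta Q(0)R_{-\theta}=Q(2\theta)\), the metric \eqref{eq:metric} is left-invariant too. The eigenvalues of \(Q(\theta)\) are \(1\) and \(3\). Hence the volume density is \(3^{-1/2}e^{-7r/2}\), and the Laplace--Beltrami operator is
\begin{gather*}
 \Delta=\partial_r^2-\tfrac72\partial_r+\partial_v^2
 +\big\langle S_\omega(r,v)\nabla_{x,y},\nabla_{x,y}\big\rangle+e^{-r}\partial_z^2,\\
 S_\omega(r,v)=e^{2r}\begin{pmatrix}Q(2\omega r)&vQ(2\omega r)\\ vQ(2\omega r)&v^2Q(2\omega r)+I\end{pmatrix}.
\end{gather*}

\subsection{Reduction to a planar bridge}

For a continuous planar path \((r_s,v_s)_{0\le s\le t}\), put
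\[
 \Sigma=\int_0^tS_\omega(r_s,v_s)\,\dd s,\qquad
 B=\int_0^te^{-r_s}\,\dd s,\qquad
 A_j=\int_0^te^{2r_s}v_s^j\,\dd s\quad(j=0,1,2).
\]
The quadratic form of \(S_\omega\) at \((\xi,\eta)\) is \(e^{2r}(\langle Q(2\omega r)(\xi+v\eta),\xi+v\eta\rangle+|\eta|^2)\). It decreases if \(Q\) is replaced by \(I\). Therefore
\begin{equation}\label{eq:Lambda}
 (\det\Sigma)^{1/2}\ge\Lambda:=A_0^2+A_0A_2-A_1^2
 =\int_0^t\!\!\int_0^te^{2r_s+2r_{s'}}\Big(1+\frac{(v_s-v_{s'})^2}2\Big)\dd s\,\dd s'.
\end{equation}
Fix \(P=(r_0,v_0,x,y,z)\), and write
\[
 \Phi=\exp\Big(-\frac14\big\langle\Sigma^{-1}(x,y),(x,y)\big\rangle-\frac{z^2}{4B}\Big)\le1 .
\]
The symbols \(r_0,v_0\) always denote the first two coordinates of \(P\); all paths start at the origin. Let \(\W_t^{r_0,v_0}\) be the planar Brownian bridge measure from the origin to \((r_0,v_0)\), with total mass \((4\pi t)^{-1}e^{-(r_0^2+v_0^2)/4t}\). We abbreviate \(\W_t^{0,0}\) to \(\W_t\). Conditioning on the abelian part of the path, as in the next lemma, is a standard device on solvable groups; see \cite{Varopoulos}.

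\begin{lemma}\label{lem:formula}
The heat kernel of \(g_\omega\) is
\[
 p_t(O,P)=\sqrt3\,(4\pi)^{-5/2}e^{7r_0/4-49t/16}\int(B\det\Sigma)^{-1/2}\,\Phi\;\dd\W_t^{r_0,v_0}.
\]
\end{lemma}

\begin{proof}
For the diffusion generated by \(\Delta\), the pair \((r_s,v_s)\) is a planar Brownian motion with drift \((-7/2,0)\). Given this pair, the other five coordinates at time \(t\) are centered Gaussian with covariance \(2\operatorname{diag}(\Sigma,B)\). In particular there is no explosion. Removing the drift produces the factor \(e^{-7r_t/4-49t/16}\). Dividing by the volume density gives the formula for almost every \(P\).

Write the bridge as a loop plus a linear path. By \eqref{eq:Lambda}, the integrand is at most \(C_t\exp(C\max_s|r_s|)\). Dominated convergence shows that the right-hand side is continuous in \(P\), so the formula holds everywhere.
\end{proof}

\subsection{A logarithmic shift}

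Set
\[
 w(s)=1+\frac{s(t-s)}t,\qquad
 \nu=-\frac12(\log w)''=\frac1{tw}+\frac{(w')^2}{2w^2}.
\]
Then \(w(s)\asymp1+\min\{s,t-s\}\), and
\begin{equation}\label{eq:nu}
 0\le\nu\le2w^{-2},\qquad\int_0^t\nu\,\dd s=1 .
\end{equation}
Fix a smooth \(\chi:[0,\infty)\to[0,1]\) that equals \(1\) near \(0\) and vanishes on \([1,\infty)\). We make the substitution
\[
 (r_s,v_s)=(U_s,V_s)+h(s),\qquad
 h(s)=\big(-\tfrac12\log w(s)+r_0\chi(t-s),\ v_0\chi(t-s)\big),
\]
so that \((U,V)\) is a loop based at the origin. From now on \(\Sigma,B,A_j,\Lambda,\Phi\) are regarded as functions of \((U,V)\). By the Cameron--Martin formula and an integration by parts, \(\dd\W_t^{r_0,v_0}\) becomes \(e^J\dd\W_t\), where
\begin{equation}\label{eq:J}
 J=\frac12\int_0^tU_s\,\nu(s)\,\dd s+\frac12\int_0^1\chi''(s)(r_0U_{t-s}+v_0V_{t-s})\,\dd s
 -\frac14\int_0^t|h'|^2\,\dd s .
\end{equation}

Let \(M=\max U\) and \(m=-\min U\). The \emph{reference loop} is the probability measure
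\[
 \dd\PP_t=Z_t^{-1}e^{-2M/3-m/2}\,\dd\W_t ,
\]
where \(Z_t\) is the normalizing constant. It depends neither on \(\omega\) nor on \(P\). Under \(\PP_t\), the coordinate \(V\) is an ordinary Brownian bridge independent of \(U\). Define
\begin{gather*}
 \widetilde B=e^{-m}t^{-1/2}B,\\
 D_t=e^{2M/3+J}(\widetilde B\det\Sigma)^{-1/2}\Phi,\qquad
 \overline D_t=e^{2M/3+J}\widetilde B^{-1/2}\Lambda^{-1}.
\end{gather*}
Then \(D_t\le\overline D_t\), and Lemma~\ref{lem:formula} reads
\begin{equation}\label{eq:representation}
 p_t(O,P)=\sqrt3\,(4\pi)^{-5/2}e^{7r_0/4-49t/16}\;t^{-1/4}Z_t\;\EE_t[D_t].
\end{equation}

\section{Estimates for the reference loop}\label{sec:loop}

Enlarge the probability space by two \emph{walls} \(a\) and \(-b\). We require that \(a-M\) and \(b-m\) be exponential variables of rates \(2/3\) and \(1/2\), independent of each other and of the loop. With \(L=a+b\), the joint law is
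\begin{equation}\label{eq:joint}
 \frac1{3Z_t}\,e^{-a/6-L/2}\,\mathbf 1\{-b<U<a\}\;\dd a\,\dd b\,\dd\W_t .
\end{equation}
Given \((a,b)\), the path \(U\) is therefore a Brownian loop conditioned to stay in \((-b,a)\). We denote the conditional law by \(\PP_t^{a,b}\). Put
\[
 L_t=(4\pi^2t)^{1/3},\qquad
 \mathcal G=\{(a,b):\ 0<a\le b,\ \ L_t/2\le L\le2L_t\}.
\]
Constants in statements about \(\PP_t^{a,b}\) are uniform over \((a,b)\in\mathcal G\).

\subsection{The loop between fixed walls}

Let \(k_s\) be the Dirichlet heat kernel of \((-b,a)\), and let \(\delta(u)\) be the distance from \(u\) to the nearer wall. Write
\[
 \lambda=\frac{\pi^2}{L^2},\qquad q_s=e^{\lambda s}k_s,\qquad
 \phi(u)=\sqrt{\frac2L}\,\sin\frac{\pi\delta(u)}L\le\frac{\sqrt2\,\pi\,\delta(u)}{L^{3/2}} .
\]
In the sine expansion of \(k_s\), use \(|\sin j\vartheta|\le j|\sin\vartheta|\) and \(\sum_{j\ge2}j^2e^{-(j^2-1)\lambda s}\le C(\lambda s)^{-3/2}\). This gives, for all \(s>0\),
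\begin{equation}\label{eq:kernel}
 |q_s(u,u')-\phi(u)\phi(u')|\le CL^3s^{-3/2}\phi(u)\phi(u')\le Cs^{-3/2}\delta(u)\delta(u').
\end{equation}
On \(\mathcal G\) we have \(L^3\asymp t\). For each fixed \(\varepsilon>0\) it follows that
\begin{equation}\label{eq:groundstate}
 q_s(u,u')=\big(1+O(t^{-1/2})\big)\phi(u)\phi(u'),\qquad s\ge\varepsilon t .
\end{equation}
If \(0<s\le s'<t\) and \(s'-s\le2\), then one of \(s\) and \(t-s'\) exceeds \(t/3\). Hence
\begin{equation}\label{eq:twopoint}
 \frac{k_s(0,u)\,k_{t-s'}(u',0)}{k_t(0,0)}
 \le C\,\delta(u)\delta(u')\big(\min\{s,t-s'\}^{-3/2}+t^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:interval}
Let \((a,b)\in\mathcal G\). On the time interval \([0,L^2]\), the law of \(a-U\) under \(\PP_t^{a,b}\) is at most \(C\) times the law of a three-dimensional Bessel process started at \(a\). The same holds for the time reversal of \(U\). Moreover, for \(0\le s\le t\),
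\begin{equation}\label{eq:onepoint}
 \EE_t^{a,b}|U_s|\le C\,w(s)^{1/2},\qquad
 \EE_t^{a,b}\big[e^{-\delta(U_s)/2}\big]\le C\big(w(s)^{-3/2}+t^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let \(s\le L^2\). With respect to Brownian motion, \(U|_{[0,s]}\) has density \(k_{t-s}(U_s,0)/k_t(0,0)\) on the paths that stay between the walls, and density zero elsewhere. By \eqref{eq:groundstate} and \(a\le L/2\), this is at most
\[
 C\,\mathbf 1\Big\{\max_{[0,s]}U<a\Big\}\,\frac{a-U_s}{a},
\]
which is \(C\) times the Bessel density. The law \(\PP_t^{a,b}\) is invariant under time reversal.

The Bessel process is the norm of a Brownian motion in \(\R^3\), so its increments are dominated by Brownian increments. This gives the first bound in \eqref{eq:onepoint} when \(\min\{s,t-s\}\le L^2\). For the remaining \(s\), use \(|U_s|\le L\). The second bound is trivial when \(\min\{s,t-s\}\le1\), and otherwise follows by integrating \eqref{eq:twopoint} with \(s=s'\) and \(u=u'\).
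\end{proof}

\subsection{The position of the walls}

Call a family \(F_t\ge0\) of functions of \(U\) \emph{moderate} if, for each finite \(p\), its \(L^p(\W_t)\) norm grows at most polynomially in \(t\).

\begin{lemma}\label{lem:walls}
There is \(c_0>0\) such that \(Z_t\sim c_0\,t^{-4/3}e^{-3L_t/4}\). Under \(\PP_t\), the quotient \(L/L_t\) tends to \(1\) in probability, and \(a\) converges in law to a variable with density proportional to \(a^2e^{-a/6}\). For every moderate family, \(\EE_t[F_t;\mathcal G^c]\to0\).
\end{lemma}

\begin{proof}
We have \(\W_t(-b<U<a)=(4\pi t)^{-1/2}k_t(0,0)\) and \(k_t(0,0)\le e^{-\lambda(t-1)}\). H\"older's inequality gives, for all \(a,b>0\),
\[
 \int F_t\,\mathbf 1\{-b<U<a\}\,\dd\W_t\le t^{C}e^{-19\lambda t/20}.
\]
Write \(L=\eta L_t\). Then
\[
 \frac a6+\frac L2+\frac{19}{20}\lambda t=L_t\Big(\frac a{6L_t}+\frac\eta2+\frac{19}{80\eta^2}\Big).
\]
Outside \(\mathcal G\), either \(\eta\notin[1/2,2]\) or \(a/L_t>\eta/2\). In both cases the bracket is at least \(\max\{4/5,\eta/2\}\). Since \(a\le L\), formula \eqref{eq:joint} yields
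\begin{equation}\label{eq:bad}
 Z_t\,\EE_t[F_t;\mathcal G^c]\le t^Ce^{-4L_t/5}.
\end{equation}

On \(\mathcal G\) we have \(k_t(0,0)=(1+o(1))e^{-\lambda t}\phi(0)^2\) uniformly. The quantity \(L^3\phi(0)^2\) is at most \(2\pi^2a^2\), and tends to this value for fixed \(a\). The function \(L/2+\pi^2t/L^2\) attains its minimum \(3L_t/4\) at \(L_t\), where its second derivative is \(3/(2L_t)\). Laplace's method in \(L\) and dominated convergence in \(a\) give
\[
 Z_t\,\PP_t(\mathcal G)\sim\frac1{3\sqrt{4\pi t}}\cdot\frac{2\pi^2}{L_t^3}\cdot
 \sqrt{\frac{4\pi L_t}3}\;e^{-3L_t/4}\int_0^\infty a^2e^{-a/6}\,\dd a .
\]
They also give the stated limits of \(a\) and \(L/L_t\) conditionally on \(\mathcal G\). Now apply \eqref{eq:bad}, first with \(F_t=1\) and then in general.
\end{proof}

\subsection{The highest and lowest points}

Divide \([0,t]\) into \(n=\lfloor t\rfloor\) consecutive intervals \(I_1,\dots,I_n\) of equal length. Put \(\tau_i=\min\{i,n+1-i\}\), so that \(w\asymp\tau_i\) on \(I_i\). Let \(\Omega_i\) be the H\"older seminorm of exponent \(1/4\) of \(U\) on \(I_i\). The oscillation of \(U\) on \(I_i\) is at most \(2\Omega_i\). Let \(I_{i_+}\) and \(I_{i_-}\) contain the times of the maximum and the minimum of \(U\), and set
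\[
 \Omega=\Omega_1+\Omega_n+\Omega_{i_+}+\Omega_{i_-}.
\]

\begin{lemma}\label{lem:extrema}
For every \(\kappa>0\), we have \(\EE_t[e^{\kappa\Omega}]\le C_\kappa\) and \(\EE_t[(t/\tau_{i_-})^{1/2}]\le C\).
\end{lemma}

\begin{proof}
By Fernique's theorem, the H\"older seminorm of Brownian motion on an interval of length at most \(2\) has all exponential moments. The same holds for the \(\Omega_i\) under the unconditioned bridge, uniformly in \(i\) and \(t\). Since \(e^{\kappa\Omega}\le\sum_ie^{4\kappa\Omega_i}\), both families in the lemma are moderate. The event
\[
 \mathcal T=\{a-M\le1,\ b-m\le1\}
\]
is independent of the loop and has a fixed positive probability. By Lemma~\ref{lem:walls}, it suffices to bound the two expectations under \(\PP_t^{a,b}\), restricted to \(\mathcal T\), for \((a,b)\in\mathcal G\).

The Bessel comparison bounds the exponential moments of \(\Omega_1\) and \(\Omega_n\). For \(1<i<n\) we claim that
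\begin{equation}\label{eq:block}
 \EE_t^{a,b}\Big[e^{\kappa\Omega_i};\ \min_{I_i}\delta(U)\le1\Big]\le C_\kappa\big(\tau_i^{-3/2}+t^{-1}\big).
\end{equation}
Write \(I_i=[s,s']\). By the Markov property, the left-hand side is an integral over \(u=U_s\) and over free Brownian increments on \(I_i\), restricted to paths between the walls. Its weight is the left-hand side of \eqref{eq:twopoint} with \(u'=U_{s'}\). On the event in question, \(\delta(u)\) and \(\delta(u')\) are at most \(1+2\Omega_i\). The seminorm depends only on the increments. Integrating first in \(u\) thus leaves \(C(\tau_i^{-3/2}+t^{-1})\) times the Brownian expectation of \((1+2\Omega_i)^3e^{\kappa\Omega_i}\). This proves \eqref{eq:block}.

On \(\mathcal T\), the path comes within distance \(1\) of a wall during both \(I_{i_+}\) and \(I_{i_-}\). Summing \eqref{eq:block} over \(i\) bounds all exponential moments of \(\Omega_{i_\pm}\), and the first assertion follows.

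For the second assertion, the indices with \(\tau_i\ge\sqrt t\) contribute at most
\[
 C\sum_{\tau_i\ge\sqrt t}(t/\tau_i)^{1/2}\big(\tau_i^{-3/2}+t^{-1}\big)\le C .
\]
If \(\mathcal T\) occurs and \(\tau_{i_-}<\sqrt t\), then \(|U|\) reaches \(b-1\ge L_t/4-1\) within time \(2\sqrt t\) of an end of the loop. By the Bessel comparison, this has probability at most \(C\exp(-ct^{1/6})\), which absorbs the factor \(t^{1/2}\).
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Uniform integrability}

\begin{proposition}\label{prop:UI}
We have \(\EE_t\big[\overline D_t^{\,5/4}\big]\le C\). The variables \(1/\widetilde B\) are tight.
\end{proposition}

\begin{proof}
Note that \(e^{r_s}\asymp e^{U_s}w(s)^{-1/2}\) and \(|v_s-V_s|\le|v_0|\). Restricting the integral \(B\) to \(I_{i_-}\) gives
\[
 \widetilde B\ge c\,e^{-2\Omega}(\tau_{i_-}/t)^{1/2}.
\]
With Lemma~\ref{lem:extrema}, this proves the tightness. Restricting the double integral \eqref{eq:Lambda} to \(I_1\times I_1\) and to \(I_1\times I_{i_+}\) gives
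\begin{equation}\label{eq:Lambda-lower}
 \Lambda\ge c\,e^{-8\Omega},\qquad \Lambda\ge c\,e^{2M-4\Omega}\,Y,
\end{equation}
where \(Y\) is the average of \((1+(V_s-V_{s'})^2)/\tau_{i_+}\) over \(I_1\times I_{i_+}\).

By \eqref{eq:nu} and Jensen's inequality,
\[
 \exp\Big(\frac12\int_0^tU\nu\,\dd s\Big)\le\Big(\int_0^te^{2U}\nu\,\dd s\Big)^{1/4}\le CA_0^{1/4}\le C\Lambda^{1/8}.
\]
Thus \(e^J\le Ce^{C(\Omega+V^*)}\Lambda^{1/8}\), where \(V^*=\max_{[t-1,t]}|V|\). Write \(\Lambda^{-7/8}=\Lambda^{-13/24}\Lambda^{-1/3}\), and apply the two bounds in \eqref{eq:Lambda-lower} to the two factors in that order. The factor \(e^{2M/3}\) cancels, and we obtain
\begin{equation}\label{eq:envelope}
 \overline D_t^{\,5/4}\le C\,e^{C\Omega}(t/\tau_{i_-})^{5/16}\cdot e^{CV^*}Y^{-5/12}.
\end{equation}

For \(0<p<1/2\), a centered Gaussian variable \(\zeta\) satisfies \(\EE(1+\zeta^2)^{-p}\le C_p(1+\EE\zeta^2)^{-p}\). For \((s,s')\in I_1\times I_i\) we have
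\[
 1+\EE_t(V_s-V_{s'})^2\ge w(|s-s'|)\ge c\,\tau_i .
\]
Since \(V\) is independent of \(U\), Jensen's inequality gives \(\EE_t[Y^{-p}\mid U]\le C_p\). The exponential moments of \(V^*\) are bounded and \(5/12<1/2\). By H\"older's inequality, \(\EE_t[e^{CV^*}Y^{-5/12}\mid U]\le C\). The rest of \eqref{eq:envelope} has bounded expectation by H\"older's inequality and Lemma~\ref{lem:extrema}, because \(5/16<1/2\).
\end{proof}

\subsection{Visits to the walls}

Let \(X_s^+=a-U_s\) and \(X_s^-=U_s+b\) be the distances to the two walls. Let \(N_t^\pm\) be the image of Lebesgue measure on \((0,t)\) under
\[
 s\longmapsto(\sigma,\ell)=(s/t,\,X_s^\pm)\in(0,1)\times[0,\infty).
\]
Put \(\beta_\sigma=t^{-1/2}V_{\sigma t}\), and collect the data
\[
 \Xi_t=\big(a,\ (U_s,V_s)_{s\ge0},\ (U_{t-s},V_{t-s})_{s\ge0},\ \beta,\ N_t^+,\ N_t^-\big).
\]
The two planar paths are extended by zero for \(s>t\). We use locally uniform convergence for paths and vague convergence for measures.

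\begin{lemma}\label{lem:visits}
Under \(\PP_t\), the variable \(\Xi_t\) converges in law to a limit
\[
 \Xi=\big(a,\ (U^1,V^1),\ (U^2,V^2),\ \beta,\ N^+,\ N^-\big).
\]
Here \(\beta\) is a Brownian bridge on \([0,1]\) independent of \(N^+\), and \(N^+\ne0\) with positive probability.
\end{lemma}

\begin{proof}
The three components built from \(V\) are independent of the others. They are jointly Gaussian, and they converge to two Brownian motions and a Brownian bridge. For the other components, Lemma~\ref{lem:walls} allows us to work under \(\PP_t^{a,b}\), along deterministic parameters such that \(a\) tends to a positive limit and \(L/L_t\to1\).

The \emph{taboo process} is the diffusion in \((-b,a)\) with transition density \(q_s(u,u')\phi(u')/\phi(u)\). Its invariant density is \(\phi^2\). Fix \(K\) and \(\varepsilon\), and consider the joint law of the restrictions of \(U\) to \([0,K]\), \([\varepsilon t,(1-\varepsilon)t]\) and \([t-K,t]\). Apply \eqref{eq:groundstate} to the two kernels that connect these pieces and to the normalization \(k_t(0,0)\). Up to \(o(1)\) in total variation, the pieces are independent. The middle piece is a stationary taboo process. The first piece and the reversed last piece are taboo processes started at \(0\). By Scheff\'e's lemma, each of these two converges to \(a\) minus a three-dimensional Bessel process.

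It remains to treat the occupation measures of the stationary taboo process. Take continuous compactly supported \(F^\pm\ge0\) on \((0,1)\times[0,\infty)\). Put
\[
 F(\sigma,u)=F^+(\sigma,a-u)+F^-(\sigma,u+b),
\]
with \(F=0\) for \(\sigma\notin(0,1)\). The \(j\)-th moment of \(N_t^+(F^+)+N_t^-(F^-)\) for this process is
\begin{equation}\label{eq:moment}
 j!\int_{(-b,a)^j}\int_{[0,1]^j}\prod_{i=1}^jF(\sigma_1+\dots+\sigma_i,u_i)\;
 t\phi(u_1)\phi(u_j)\prod_{i=2}^jt\,q_{t\sigma_i}(u_{i-1},u_i)\;\dd\sigma\,\dd u .
\end{equation}
Only points within bounded distance of a wall contribute. Let \(u,u'\) lie at fixed distances \(\ell,\ell'\) from specified walls. Since \(2\pi^2t/L^3\to1/2\), we have \(t\phi(u)\phi(u')\to\ell\ell'/2\). By \eqref{eq:kernel} and \(k_s\le(4\pi s)^{-1/2}\),
\[
 |q_s(u,u')-\phi(u)\phi(u')|\le C\min\{s^{-1/2},s^{-3/2}\}.
\]
For fixed \(s\), this difference tends to zero if the two walls are different. If they are the same, it tends to the Dirichlet heat kernel of the half-line, whose time integral is \(\min\{\ell,\ell'\}\). Hence the measure \(t\,q_{t\sigma}(u,u')\,\dd\sigma\) on \([0,1]\) converges weakly. Its limit is \(\frac12\ell\ell'\,\dd\sigma\), plus an atom of mass \(\min\{\ell,\ell'\}\) at \(0\) when the walls agree. The total masses are bounded uniformly for bounded \(\ell,\ell'\).

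It follows that the moments \eqref{eq:moment} converge and are at most \(j!\,C^j\). So \(N_t^+(F^+)+N_t^-(F^-)\) converges in law for all \(F^\pm\). This gives tightness of \((N_t^+,N_t^-)\) and determines the Laplace functional of every limit point, so the pair converges in law \cite[Lemma~16.15 and Theorem~16.16]{Kallenberg}. The case \(j=1\) shows that \(N^+\) has mean measure \(\frac12\ell^2\,\dd\sigma\,\dd\ell\), which is not zero.
\end{proof}

\subsection{The limiting covariance}

We now define the limit of \(\Sigma\) in terms of \(\Xi\). Undoing the shift at the two ends of the loop gives the paths
\begin{align*}
 (r_s^1,v_s^1)&=\big(U_s^1-\tfrac12\log(1+s),\ V_s^1\big),\\
 (r_s^2,v_s^2)&=\big(U_s^2-\tfrac12\log(1+s),\ V_s^2\big)+\chi(s)(r_0,v_0).
\end{align*}
Write \(\rho=\rho(\sigma,\ell)=a-\ell-\frac12\log(\sigma(1-\sigma))\). For all \((\omega,\theta)\in\R^2\), put
\begin{equation}\label{eq:Sigma-limit}
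\begin{gathered}
 \Sigma_{\omega,\theta}=\sum_{i=1}^2\int_0^\infty S_\omega(r_s^i,v_s^i)\,\dd s
 +\begin{pmatrix}0&0\\0&\Gamma_{\omega,\theta}\end{pmatrix},\\
 \Gamma_{\omega,\theta}=\int e^{2\rho}\beta_\sigma^2\,Q(2\omega\rho-\theta)\,N^+(\dd\sigma,\dd\ell).
\end{gathered}
\end{equation}
The corresponding scalar quantities are
\[
 \alpha_j=\sum_{i=1}^2\int_0^\infty e^{2r_s^i}(v_s^i)^j\,\dd s,\qquad
 \gamma=\int e^{2\rho}\beta_\sigma^2\,\dd N^+,\qquad
 \Lambda_\infty=\alpha_0^2+\alpha_0(\alpha_2+\gamma)-\alpha_1^2 .
\]

\begin{proposition}\label{prop:limit}
These integrals converge absolutely almost surely. Let \(t\to\infty\) along a sequence on which \(\omega\log t\to\theta\) modulo \(2\pi\). Then, in law under \(\PP_t\),
\[
 (M,\widetilde B,J,\Lambda,\Sigma)\longrightarrow
 (M_\infty,\widetilde B_\infty,J_\infty,\Lambda_\infty,\Sigma_{\omega,\theta}).
\]
The first four limits are finite functions of \(\Xi\) and \((r_0,v_0)\) alone, and \(\widetilde B_\infty>0\).
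\end{proposition}

\begin{proof}
Consider first the time integrals
\begin{equation}\label{eq:list}
 \Sigma,\qquad A_0,\ A_1,\ A_2,\qquad e^{-b}t^{-1/2}B,\qquad \int_0^te^{-jX_s^\pm}\dd s\quad(j=1,2,\dots).
\end{equation}
Each integrand is bounded by \(Ce^{2a}e^{-X_s^\pm}(1+V_s^2/w(s))\), with the sign \(+\) for \(\Sigma\) and the \(A_j\), and the sign \(-\) for \(B\). Recall that \(a\) is tight, that \(\PP_t(\mathcal G)\to1\), and that \(V\) is independent of \((a,b,U)\) with \(\EE_tV_s^2\le2w(s)\). By \eqref{eq:onepoint}, the integrals of these bounds over \([0,t]\) are tight.

Let \(E_K^\pm\) be the set of \(s\in[K,t-K]\) for which \(s/t\notin[1/K,1-1/K]\) or \(X_s^\pm>K\). Since \(X^\pm\ge\delta(U)\), estimate \eqref{eq:onepoint} also gives
\[
 \EE_t^{a,b}\int_{E_K^\pm}e^{-X_s^\pm}\,\dd s\le C\big(K^{-1/2}+K^{-1}+e^{-K/2}\big),\qquad(a,b)\in\mathcal G .
\]
Thus the contribution of \(E_K^\pm\) tends to zero in probability when first \(t\to\infty\) and then \(K\to\infty\).

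Choose continuous compactly supported cutoffs \(0\le\psi_K\uparrow1\) on \((0,1)\times[0,\infty)\), with \(\psi_K=1\) on \([1/K,1-1/K]\times[0,K]\). From each integral in \eqref{eq:list}, keep the parts over \([0,K]\) and \([t-K,t]\) and the part weighted by \(\psi_K(s/t,X_s^\pm)\). On the two end intervals, the paths \((r_s,v_s)\) and \((r_{t-s},v_{t-s})\) converge to \((r^1,v^1)\) and \((r^2,v^2)\), while \(X^-\to\infty\). When \((\sigma,\ell)=(s/t,X_s^+)\) lies in the support of \(\psi_K\), we have uniformly
\[
 r_s=\rho(\sigma,\ell)-\tfrac12\log t+o(1),\qquad v_s=\sqrt t\,\beta_\sigma .
\]
So \(e^{2r_s}\) and \(e^{2r_s}v_s\) tend to zero there, and
\[
 e^{2r_s}v_s^2\,Q(2\omega r_s)=e^{2\rho}\beta_\sigma^2\,\big(Q(2\omega\rho-\theta)+o(1)\big).
\]
When \((\sigma,\ell)=(s/t,X_s^-)\) lies in that support, the integrand of \(e^{-b}t^{-1/2}B\) is \(e^{-\ell}\sqrt{\sigma(1-\sigma)}+o(1)\).

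By Lemma~\ref{lem:visits} and the continuous mapping theorem, the kept parts converge in law, jointly with \(\Xi_t\), for each \(K\). The tightness noted above shows that their limits converge absolutely as \(K\to\infty\). By the approximation theorem \cite[Theorem~3.2]{Billingsley}, all the integrals \eqref{eq:list} converge jointly to functions of \(\Xi\). In particular, \(\Sigma\) and \(\Lambda\) have the stated limits.

The same truncation applies to \(J\) in \eqref{eq:J}. By \eqref{eq:nu} and \eqref{eq:onepoint},
\[
 \EE_t^{a,b}\int_K^{t-K}|U_s|\,\nu(s)\,\dd s\le CK^{-1/2},
\]
and \(\nu(s)=\nu(t-s)\to\frac12(1+s)^{-2}\) locally uniformly. The deterministic term converges because \(|h'|\le C/w\).

Finally, let \(\mu^+=a-M\) and \(\mu^-=b-m\) be the minima of \(X^+\) and \(X^-\). For \(j\ge1\),
\begin{equation}\label{eq:min}
 \frac1{2e(1+j\Omega)^4}\le e^{j\mu^\pm}\int_0^te^{-jX_s^\pm}\dd s\le e^{\mu^\pm}\int_0^te^{-X_s^\pm}\dd s .
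\end{equation}
The lower bound holds because \(X^\pm\le\mu^\pm+1/j\) on an interval of length \(\frac12(1+j\Omega)^{-4}\) adjacent to the time of the minimum. The variables \(\Omega\), \(\mu^\pm\) and the right-hand side of \eqref{eq:min} are tight. Hence \(-j^{-1}\log\int_0^te^{-jX_s^\pm}\dd s\) is tight for each \(j\), and it tends to \(\mu^\pm\) in probability as \(j\to\infty\), uniformly in large \(t\). In every subsequential limit, \(\mu^\pm\) is therefore the limit in probability of the same sequence of functions of \(\Xi\). So \(\mu^\pm\) converge jointly with the other variables. The same then holds for
\[
 M=a-\mu^+,\qquad \widetilde B=e^{\mu^-}e^{-b}t^{-1/2}B .
\]
The limit of \(\widetilde B\) is positive by Proposition~\ref{prop:UI}.
\end{proof}

\section{The counterexample}\label{sec:counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Left invariance was shown in Section~\ref{sec:group}. Put \(c_1=\sqrt3\,(4\pi)^{-5/2}c_0\). For \((\omega,\theta)\in\R^2\), define
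\begin{equation}\label{eq:H}
 H_\omega(\theta,P)=c_1e^{7r_0/4}\,
 \EE\bigg[\frac{e^{2M_\infty/3+J_\infty}}{(\widetilde B_\infty\det\Sigma_{\omega,\theta})^{1/2}}
 \exp\Big(-\frac14\big\langle\Sigma_{\omega,\theta}^{-1}(x,y),(x,y)\big\rangle\Big)\bigg].
\end{equation}
Replacing \(Q\) by \(I\) in \eqref{eq:Sigma-limit} shows that \((\det\Sigma_{\omega,\theta})^{1/2}\ge\Lambda_\infty\ge\alpha_0^2>0\). The variable inside the expectation is thus positive and at most
\[
 e^{2M_\infty/3+J_\infty}\widetilde B_\infty^{-1/2}\Lambda_\infty^{-1}.
\]
This bound does not depend on \((\omega,\theta)\). It is the limit in law of \(\overline D_t\), so it is integrable by Proposition~\ref{prop:UI} and Fatou's lemma. Since \(Q\) is bounded and continuous, \(\Sigma_{\omega,\theta}\) is almost surely continuous in \((\omega,\theta)\). Hence \(H_\omega(\theta,P)\) is positive, \(2\pi\)-periodic in \(\theta\), and jointly continuous in \((\omega,\theta)\).

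Let \(t\to\infty\) along a sequence on which \(\omega\log t\to\theta\) modulo \(2\pi\). Since \(B\ge t^{1/2}\widetilde B\), the term \(z^2/4B\) tends to zero in probability. By Proposition~\ref{prop:limit}, \(D_t\) converges in law to the variable inside the expectation in \eqref{eq:H}. By Proposition~\ref{prop:UI}, the expectations converge as well. Now \eqref{eq:representation} and Lemma~\ref{lem:walls} give \eqref{eq:asymptotics} along the sequence, as \(\frac14+\frac43=\frac{19}{12}\). Every sequence tending to infinity has a subsequence of this kind, so \eqref{eq:asymptotics} holds.

To prove \eqref{eq:target}, we first evaluate \eqref{eq:H} at \(\omega=0\), keeping \(\theta\) free. Both points \(P_\pm\) have \(r_0=v_0=0\), so they share the same random variables, and
\[
 \Sigma_{0,\theta}=\begin{pmatrix}\alpha_0Q(0)&\alpha_1Q(0)\\
 \alpha_1Q(0)&\alpha_2Q(0)+\alpha_0I+\gamma Q(-\theta)\end{pmatrix}.
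\]
The lower right block of \(\Sigma_{0,\theta}^{-1}\) is the inverse of the Schur complement
\[
 \Theta=\alpha_0I+\Big(\alpha_2-\frac{\alpha_1^2}{\alpha_0}\Big)Q(0)+\gamma Q(-\theta).
\]
The first two terms are diagonal, so the off-diagonal entry of \(\Theta\) is \(-\gamma\sin\theta\). For \(x=0\) and \(y=(1,\pm1)\) we get
\[
 \big\langle\Sigma_{0,\theta}^{-1}(x,y),(x,y)\big\rangle=\frac{\operatorname{tr}\Theta\pm2\gamma\sin\theta}{\det\Theta}.
\]
We have \(\gamma\ge0\), and Lemma~\ref{lem:visits} shows that \(\gamma>0\) with positive probability. Consequently, at \(\omega=0\),
\begin{equation}\label{eq:strict}
 \frac{H_\omega(\pi/2,P_+)}{H_\omega(\pi/2,P_-)}<1<\frac{H_\omega(-\pi/2,P_+)}{H_\omega(-\pi/2,P_-)}.
\end{equation}
By continuity, there is \(\omega_0>0\) such that \eqref{eq:strict} holds for \(|\omega|<\omega_0\). If also \(\omega\ne0\), then \(\omega\log t\) takes each of the values \(\pm\pi/2\) modulo \(2\pi\) along an unbounded geometric sequence of times. Together with \eqref{eq:asymptotics}, this proves \eqref{eq:target}.
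\end{proof}

The example carries over to higher dimensions and to symmetric random walks.

\begin{corollary}\label{cor:products}
\leavevmode
\begin{enumerate}
\item[(i)] For every \(d\ge7\), some homogeneous metric on \(\R^d\) fails the strong ratio limit property.
\item[(ii)] For every \(\varepsilon>0\), there is a homogeneous manifold with points \(O,P,P'\) such that \(p_t(O,P)/p_t(O,P')\) has lower limit less than \(\varepsilon\) and upper limit greater than \(1/\varepsilon\).
\item[(iii)] On some connected solvable Lie group there are a symmetric probability measure \(\mu\) with a smooth positive density, and nonzero continuous compactly supported functions \(f_\pm\ge0\), such that \(\mu^{*n}(f_+)/\mu^{*n}(f_-)\) has no limit.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix \(0<\omega<\omega_0\). Heat kernels multiply under Riemannian products. For (i), take \(G_\omega\times\R^{d-7}\). For (ii), take a product of many copies of \(G_\omega\), which raises the quotient in \eqref{eq:target} to a high power.

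For (iii), note that \(\Delta+\frac72\partial_r\) is the sum of the squares of a left-invariant frame. It generates a convolution semigroup of symmetric probability measures, namely
\[
 \mu_t=e^{49t/16+7r/4}\,p_t(O,\cdot)\vol .
\]
Take \(\mu=\mu_1\). Homogeneity and the Cauchy--Schwarz inequality give \(p_t(O,\cdot)\le p_t(O,O)\), and \eqref{eq:asymptotics} gives \(p_{t-1}(O,O)\le Cp_t(O,O)\). By interior parabolic estimates, the functions \(p_t(O,\cdot)/p_t(O,O)\) are locally equicontinuous for large \(t\). Let \(f_\pm\) be \(e^{-7r/4}\) times probability densities for \(\vol\) supported sufficiently near \(P_\pm\). The sequence \(\omega\log n\) accumulates at both \(\pm\pi/2\) modulo \(2\pi\), so the claim follows from \eqref{eq:strict}.
\end{proof}

\section{The unimodular case}\label{sec:unimodular}

Let \(G\) be a connected unimodular Lie group, with right regular representation \(\mathcal R\). It has a closed solvable subgroup \(G_0\) such that \(G_0\backslash G\) is compact. Indeed, take an Iwasawa decomposition of the adjoint group of \(G/\operatorname{Rad}(G)\), and let \(G_0\) be the preimage of its solvable part. Let \(\Pi\) be the unitary quasi-regular representation of \(G\) on \(L^2(G_0\backslash G)\). We use three classical facts.
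\begin{enumerate}
\item[(a)] Herz's majorization principle \cite{Herz}: for every unit vector \(f\in L^2(G)\) there is a unit vector \(F\ge0\) in \(L^2(G_0\backslash G)\) with \(|\langle\mathcal R(g)f,f\rangle|\le\langle\Pi(g)F,F\rangle\) for all \(g\). One takes for \(F\) the \(L^2\) norm of \(f\) along the cosets.
\item[(b)] Since \(G_0\) is amenable, \(\Pi\) is weakly contained in \(\mathcal R\). Thus \(\|\Pi(f)\|\le\|\mathcal R(f)\|\) for \(f\in L^1(G)\) \cite[Appendices~F and~G]{BHV}.
\item[(c)] Raikov's theorem \cite[Theorem~C.5.6]{BHV}: on continuous positive definite functions with value \(1\) at the identity, weak-\(*\) convergence in \(L^\infty(G)\) is equivalent to locally uniform convergence.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Let \(G\) be the transitive group and fix a point \(O\). Its stabilizer is compact. Normalize Haar measure so that \(g\mapsto gO\) carries it to the Riemannian volume. Put \(\mathsf p_t(g)=p_t(O,gO)\) and \(f_t=\mathsf p_t/\|\mathsf p_t\|_2\). Haar measure is invariant under inversion, so
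\[
 \langle\mathcal R(g)\mathsf p_t,\mathsf p_t\rangle
 =\int_Gp_t(u^{-1}O,gO)\,p_t(u^{-1}O,O)\,\dd u=p_{2t}(O,gO).
\]
This is where unimodularity is essential. It shows that
\[
 \varphi_t(g):=\frac{p_{2t}(O,gO)}{p_{2t}(O,O)}=\langle\mathcal R(g)f_t,f_t\rangle .
\]

Let \(\lambda_0\) be the bottom of the spectrum of \(-\Delta\). The operator \(\mathcal R(\mathsf p_1)\) averages over the stabilizer and then applies \(e^\Delta\), so its norm is \(e^{-\lambda_0}\). The functions \(p_1(P,\cdot)\) span a dense subspace of \(L^2\), and by homogeneity they all have the same spectral measure. The support of that measure therefore starts at \(\lambda_0\), and the spectral theorem gives
\begin{equation}\label{eq:shift}
 \int_G\varphi_t\,\mathsf p_1\,\dd g=\frac{p_{2t+1}(O,O)}{p_{2t}(O,O)}\longrightarrow e^{-\lambda_0}.
\end{equation}

The operator \(\Pi(\mathsf p_1)\) is self-adjoint. It is compact, because it is a norm limit of operators \(\Pi(f)\) with \(f\in C_c(G)\), and these have continuous kernels on the compact space \(G_0\backslash G\). It improves positivity because \(\mathsf p_1>0\). By the Perron--Frobenius theorem its largest eigenvalue is simple, with a unit eigenvector \(\psi>0\).

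Let \(F_t\) be the vector associated with \(f_t\) by (a). Then (a) and (b) give
\[
 \int_G\varphi_t\,\mathsf p_1\,\dd g\le\langle\Pi(\mathsf p_1)F_t,F_t\rangle\le\|\Pi(\mathsf p_1)\|\le e^{-\lambda_0}.
\]
By \eqref{eq:shift}, the largest eigenvalue equals \(e^{-\lambda_0}\). Since it is simple and isolated and \(F_t\ge0\), we also get \(F_t\to\psi\) in norm.

Put \(\varphi(g)=\langle\Pi(g)\psi,\psi\rangle>0\). By (a), \(\varphi_t\le\varphi+o(1)\) uniformly on \(G\). By \eqref{eq:shift}, \(\int_G(\varphi-\varphi_t)\,\mathsf p_1\,\dd g\to0\). These two statements imply \(\int_G|\varphi-\varphi_t|\,\mathsf p_1\,\dd g\to0\). The functions are uniformly bounded, so they converge weak-\(*\), and by (c) they converge locally uniformly. Finally,
\[
 \frac{p_{2t}(gO,g'O)}{p_{2t}(O,O)}=\varphi_t(g^{-1}g')\longrightarrow\varphi(g^{-1}g')>0 .\qedhere
\]
\end{proof}

\end{document}
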